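\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\m{\mathcal}
\def\op{\operatorname}
\def\bA{\mathbb A}
\def\bC{\mathbb C}
\def\bF{\mathbb F}
\def\bH{\mathbb H}
\def\bK{\mathbb K}
\def\bM{\mathbb M}
\def\bP{\mathbb P}
\def\bQ{\mathbb Q}
\def\bZ{\mathbb Z}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\la{\lambda}
\def\Om{\Omega}

\title{The range of the motivic bivariant characteristic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bivariant theory of Sch\"urmann and Yokura represents cohomology classes on a variety $Y$ by smooth proper families $f:V\to Y$. We determine which classes arise in this way when Hodge theory is absent. For $Y$ quasi-projective over any field of positive characteristic, every coherent sheaf on $Y$ is isomorphic to some $R^jf_*\m O_V$, every perfect complex is up to shift a direct summand of some $Rf_*\m O_V$, and every element of $K^0(Y)$ equals some $[Rf_*\m O_V]$. For smooth $Y$ we compute the rational image of the motivic Hirzebruch class transformation $T_y$.

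We also construct the bivariant transformations $mC_y$ and $T_y$ for compact complex spaces, which solves two problems of Sch\"urmann and Yokura. Finally we classify the multiplicative characteristic classes whose fiber integrals fail to generate all Chern classes. Up to scaling, these are the Hirzebruch classes in characteristic zero, the Chern class and the $L$-class in the analytic context, and the Chern class alone in positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Characteristic classes of vector bundles live in cohomology, whereas characteristic classes of singular varieties live in homology and take the form of natural transformations. The three basic examples of the second kind are:
\begin{itemize}
\item the Chern class transformation of MacPherson \cite{Mac};
\item the Todd class transformation of Baum--Fulton--MacPherson \cite{BFM};
\item the $L$-class of Goresky--MacPherson \cite{GM} and Cappell--Shaneson \cite{CS}.
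\end{itemize}
Brasselet, Sch\"urmann and Yokura \cite{BSY} related them to the values $y=-1,0,1$ of one transformation on the Grothendieck group of varieties. It is modelled on the Hirzebruch class $T_y^*$, whose power series is
$$Q_y(x)=\frac{x(1+y)}{1-e^{-x(1+y)}}-xy .$$

Sch\"urmann and Yokura \cite{SY} then placed this transformation in the bivariant framework of Fulton--MacPherson \cite{FM}. They defined a universal bivariant theory $\bM(\m V/-)$ and its quotient $\bK_0(\m V/-)$ by a blow-up relation, in each of the following contexts:
\begin{itemize}
\item[(0)] $\m V$ is the category of quasi-projective varieties over a field $k$ of characteristic zero;
\item[(an)] $\m V$ is the category of compact reduced complex spaces;
\item[(p)] $\m V$ is the category of quasi-projective varieties over a field $k$ of characteristic $p>0$.
\end{itemize}
The associated cohomology ring $K^0(\m V/Y)$ is generated by the smooth proper morphisms $f:V\to Y$, which we call \emph{families}. In the algebraic contexts they constructed Grothendieck transformations $mC_y$ and $T_y$, given on families by
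$$mC_y(f)=\sum_i[Rf_*\Om^i_f]\,y^i,\qquad T_y(f)=f_*T_y^*(T_f).$$
In \cite[Remark 1.2]{SY} they propose that families should take over the role of bundles as geometric representatives of cohomology classes. This raises the question:
\begin{center}
\emph{Which classes are represented by families?}
\end{center}

In context (0) Hodge theory allows very few. The sheaves $R^jf_*\Om^i_f$ are locally free \cite{Del}, and over a projective space they are trivial \cite{Gri}. Accordingly, other geometric theories use more general cycles: families with line bundles \cite{Yok}, quasi-smooth derived schemes \cite{Ann}, or flat morphisms with divisors \cite{KV}. Our first result says that in positive characteristic families alone suffice for $K$-theory, and even for coherent sheaves.

\begin{thm}\label{A}
Let $Y$ be a quasi-projective variety over a field of characteristic $p>0$.
\begin{enumerate}
\item[(i)] For every coherent sheaf $\m F$ on $Y$ there are a smooth projective morphism $f:V\to Y$ with geometrically connected fibers and an integer $j$ such that
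$$R^jf_*\m O_V\cong\m F .$$
\item[(ii)] Every perfect complex on $Y$ is, up to shift, a direct summand of $Rf_*\m O_V$ for such a morphism.
\item[(iii)] Every element of $K^0(Y)$ equals $[Rf_*\m O_V]$ for some smooth projective morphism $f:V\to Y$. In particular $mC_0:K^0(\m V/Y)\to K^0(Y)$ is surjective.
\end{enumerate}
\end{thm}

In context (an) the existence of $mC_y$ and $T_y$ was left open, as problems (1) and (2) in the introduction of \cite{SY}. Write $\bK_{an}$ for the bivariant $K$-theory of relatively perfect complexes on complex spaces, and $\alpha:\bK_{an}\to\bK^{top}$ for Levy's Riemann--Roch transformation \cite{Levy}.

\begin{thm}\label{B}
In context (an) the following hold.
\begin{enumerate}
\item[(i)] There is a unique Grothendieck transformation $mC_y:\bK_0(\m V/-)\to\bK_{an}(-)[y]$ sending the orientation of each smooth morphism $f$ to $\la_y(T_f^*)\bullet\m O_f$.
\item[(ii)] For every smooth morphism $f$, the class $\alpha(\m O_f)$ is the topological orientation $\theta(f)$. Hence there is a unique Grothendieck transformation $T_y:\bK_0(\m V/-)\to\bH(-)\otimes\bQ[y]$ sending the orientation of $f$ to $T_y^*(T_f)\bullet[f]$.
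\item[(iii)] If $Y$ is a complex projective variety, then $mC_0:K^0(\m V/Y)\to K^0(Y)$ is surjective.
\end{enumerate}
\end{thm}

Next let $c\ell$ be the multiplicative class of any power series $Q(x)\in\bC[[x]]$ with $Q(0)=1$, and put $\ga_{c\ell}(f)=f_*c\ell(T_f)$. This is the cohomological part of the pre-motivic transformation of \cite{SY}. For $a,b\in\bC$ let
$$Q_{a,b}(x)=x\,\frac{ae^{ax}-be^{bx}}{e^{ax}-e^{bx}},\qquad Q_{a,a}(x)=1+ax .$$
Then $Q_{a,b}=Q_{b,a}$, and $Q_{a,b}(x)=Q_{-b/a}(ax)$ for $a\neq0$.

\begin{defn}
The class $c\ell$ is \emph{exceptional} if $Q=Q_{a,b}$, where
\begin{itemize}
\item $a,b$ are arbitrary in context (0) (rescaled Hirzebruch classes);
\item $a=\pm b$ in context (an) (rescaled Chern and $L$-classes);
\item $a=b$ in context (p) (rescaled Chern classes).
\end{itemize}
\end{defn}

\begin{thm}\label{C}
In each of the three contexts the following are equivalent.
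\begin{enumerate}
\item[(i)] The class $c\ell$ is not exceptional.
\item[(ii)] For every smooth quasi-projective $Y$, the classes $\ga_{c\ell}(f)$ span $CH^*(Y)\otimes\bC$. In context (an): for every projective manifold $Y$, their span contains all algebraic cohomology classes.
\item[(iii)] For some family $f$ over $\bP^1$, the component of $\ga_{c\ell}(f)$ of codimension one is non-zero.
\end{enumerate}
\end{thm}

Condition (iii) says that the genus of $c\ell$ fails to be multiplicative in some family over $\bP^1$. So in characteristic $p$ the rescaled Euler characteristics are the only genera that are multiplicative in all such families. When $y$ is a variable, the only restrictions on $T_y$ come from the Chern class at $y=-1$, and they can be given exactly.

\begin{thm}\label{D}
Let $Y$ be smooth, connected and quasi-projective over a field of characteristic $p>0$. The image of $T_y:K^0(\m V/Y)\otimes\bQ\to CH^*(Y)\otimes\bQ[y]$ is
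$$\bQ[y]\ \oplus\ \bigoplus_{r\geq1}\,(1+y)^{2\lfloor r/2\rfloor+2}\;CH^r(Y)\otimes\bQ[y].$$
\end{thm}

\begin{rem}
Our families are built from classical examples. Moret-Bailly \cite{MB} divided a product of supersingular elliptic curves by a moving subgroup $\alpha_p$. R\"ossler and Schr\"oer \cite{RS} studied this construction over higher dimensional projective spaces. The analytic counterpart goes back to Blanchard \cite{Bla}. It is also well known that Hodge numbers can jump in characteristic $p$; see \cite{ABM} for the method of approximating classifying stacks. Resolved cyclic quotients were used to prescribe Hodge numbers of a single variety by Schreieder \cite{Sch}; for that problem in characteristic $p$ see \cite{DP}.

The additional idea here is to let $\mu_m$ act and to move the subgroup inside \emph{one} eigenspace of the Lie algebra. This breaks the symmetry between Galois conjugate characters, so that a quotient can isolate a prescribed bundle. The characterization of $Q_{a,b}$ by projective bundles, which we use in \S7, is classical \cite{BH,Mus}. No form of resolution of singularities is needed, apart from Bergh's theorem \cite{Bergh} on tame abelian quotients.
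\end{rem}

The following problems are not settled by our methods.
\begin{enumerate}
\item We do not know whether $\bK_0(\m V/X\to pt)\to K_0(\m V/X)$ is bijective in characteristic $p$.
\item Theorem \ref{D} is a rational statement. We determine the integral image of $mC_y$ only at $y=0$.
\item Koll\'ar and Voisin \cite{KV} ask whether the integral Chow ring is generated by push-forwards of products of divisors along families. Theorem \ref{C} dispenses with the divisors, but gives no integral information.
\end{enumerate}

\section{Smooth families and their characteristic classes}

A \emph{base} is a quasi-projective variety over $k$, or a complex projective variety in context (an). For a base $Y$, the Grothendieck rings of vector bundles and of perfect complexes agree, and we denote them by $K^0(Y)$. If $Y$ is smooth, $\ga_{c\ell}$ takes values in $CH^*(Y)\otimes\bC$, respectively in $H^{2*}(Y;\bC)$. In the algebraic contexts every family is a projective morphism.

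The classes $mC_y(f)$ and $\ga_{c\ell}(f)$ are additive for disjoint unions, multiplicative for fiber products, and compatible with base change. For families $f:V\to Y'$ and $g:Y'\to Y$ we have
\begin{equation}\label{comp}
mC_0(gf)=g_*\,mC_0(f),\qquad \ga_{c\ell}(gf)=g_*\bigl(c\ell(T_g)\,\ga_{c\ell}(f)\bigr).
\end{equation}
The constant family $\bP^1$ has $mC_y=1-y$, so the image of $mC_y$ is a $\bZ[y]$-algebra. Riemann--Roch gives
\begin{equation}\label{RR}
T_y(f)=\sum_r(1+y)^r\,ch_r\bigl(mC_y(f)\bigr),
\end{equation}
see \cite[Theorem 5.1]{SY}, and \S3 below for context (an).

Let $Z\subset V$ be a closed embedding of codimension $c\geq1$ between spaces smooth over $Y$. Let $b:\widetilde V\to V$ be the blow-up and $b':D\to Z$ its exceptional divisor. In the algebraic contexts, Gros \cite[Chapter I, \S4.2, and Chapter IV, \S1.2]{Gros} gives natural isomorphisms of sheaves of forms relative to $Y$:
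\begin{enumerate}
\item[(a)] $\Om^i_V\cong b_*\Om^i_{\widetilde V}$;
\item[(b)] $R^jb_*\Om^i_{\widetilde V}\cong R^jb'_*\Om^i_D$ for $j\geq1$;
\item[(c)] $\Om_Z^{i-j}\cong R^jb'_*\Om^i_D$ for $0\leq j<c$, by cup product with $c_1(\m O_D(1))^j$.
\end{enumerate}
For families they imply
\begin{equation}\label{blow}
mC_y(\widetilde V/Y)=mC_y(V/Y)+\sum_{j=1}^{c-1}(-y)^j\,mC_y(Z/Y).
\end{equation}

\section{The compact complex analytic context}

In this section we prove parts (i) and (ii) of Theorem \ref{B}. As usual for perfect complexes, the independent squares are the Tor-independent ones.

\begin{pro}\label{anGros}
The isomorphisms (a), (b) and (c) hold in context (an).
\end{pro}

\begin{proof}
The maps are defined globally, so we may check them locally on $V$. There $V$ is open in $\bC^d\times Y$, and $Z$ is its intersection with $\bC^{d-c}\times Y$. The blow-up and the sheaves of relative forms are obtained from those of $\bA^{d-c}\subset\bA^d$ by analytification, followed by base change along the flat morphism $V\to\bC^d$. Both operations commute with higher direct images under projective morphisms. So the claim follows from the algebraic case.
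\end{proof}

By \cite[Remark 5.2(1)]{SY}, these isomorphisms are all that is needed to carry the proof of \cite[Theorem 5.1(i)]{SY} over to context (an). This gives Theorem \ref{B}(i), and also \eqref{blow}.

We normalize the topological Thom class of a complex bundle $N$ so that it restricts to $\la_{-1}(N^\vee)$ on the zero section. The next proof adapts the familiar argument by deformation to the normal bundle (compare \cite{Pan}) to compact spaces.

\begin{thm}\label{orient}
Let $\alpha:\bK_{an}\to\bK^{top}$ be any Grothendieck transformation that sends each holomorphic vector bundle to its underlying topological bundle. Then $\alpha(\m O_f)=\theta(f)$ for every smooth morphism $f:X\to Y$.
\end{thm}

\begin{proof}
Call $s:X\to P$ a \emph{good section} if it is a section of a morphism $P\to X$ that is smooth along $s(X)$. It is a regular embedding with a tubular neighborhood. If $g$ is a smooth morphism or a good section with source $X$, the Thom isomorphism shows that $\bK^{top}(g)$ is free over $K^0_{top}(X)$ with basis $\theta(g)$. So we can write
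$$\alpha(\m O_g)=u(g)\bullet\theta(g),\qquad u(g)\in K^0_{top}(X).$$
The class $u(g)$ is compatible with base change of smooth morphisms and of good sections.

Let $\Delta:X\to X\times_YX$ be the diagonal. Since $pr_1\circ\Delta=\op{id}$ and $u(pr_1)=pr_2^*u(f)$, we have $u(\Delta)u(f)=1$. It therefore suffices to prove $u(s)=1$ for a section $s$ of a smooth morphism $P\to X$.

Let $N$ be the normal bundle of $s$, and let $M$ be the blow-up of $P\times\bP^1$ along $s(X)\times\{\infty\}$. The strict transform of $s\times\op{id}$ is a good section $\sigma:X\times\bP^1\to M$. Its pullback to $P\times\{0\}$ is $s$. Its pullback to the exceptional divisor $\bP(N\oplus\m O)$ is the zero section $z_N$. Both squares are Tor-independent, because near $\sigma$ they are the fibers over $0$ and $\infty$. By homotopy invariance, $u(s)=u(z_N)$.

The section $z_N$ has a global Koszul resolution by vector bundles. Applying $\alpha$ to $z_{N*}\m O_{z_N}$ and restricting to $X$, we get
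$$\bigl(u(z_N)-1\bigr)\,\la_{-1}(N^\vee)=0 .$$
Use this for $N\boxtimes\m O(1)$ on $X\times\bP^n$ and let $n\to\infty$. We obtain $(u-1)e=0$ in $K^0_{top}(X)[[x]]$, where $x=1-[\m O(-1)]$ and $u$ has constant term $u(z_N)$. On each component of $X$, the class $e$ is a unit times $x^{\op{rank}N}$ plus a nilpotent element. So $e$ divides a power of $x$ and is not a zero divisor. Hence $u=1$.
\end{proof}

Levy's transformation satisfies the hypothesis of Theorem \ref{orient}. Compose $\alpha\circ mC_y$ with the topological Riemann--Roch transformation \cite[Part I, Example 3.2.2]{FM}, which sends $\theta(f)$ to $td(T_f)\bullet[f]$, and multiply by $(1+y)^i$ on $\bH^i$. The computation with Chern roots in \cite[Theorem 5.1(ii)]{SY} shows that the result has the required normalization. It is unique because push-forwards of orientations generate $\bK_0(\m V/-)$. This proves Theorem \ref{B}(ii).

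\section{Quotients of smooth families}

From now on $m$ is an integer that is invertible in the ground field, and $\Ga$ is a power of the group $\mu_m$. A \emph{$\Ga$-family} is a family $f:V\to Y$ with an action of $\Ga$ on $V$ over $Y$. Its direct images split according to the characters $\rho$ of $\Ga$. We write $(-)_\rho$ for the $\rho$-part, so that $(-)_1$ is the invariant part. Thus $mC_y(f)$ refines to a class
$$mC_y^\Ga(f)\in K^0(Y)[y]\otimes R(\Ga).$$
For $\Ga=\mu_m$ we have $R(\Ga)=\bZ[\chi]/(\chi^m-1)$. If $\xi$ is such a class and $\zeta\in\bC$ is an $m$-th root of unity, then $\xi(\zeta)$ denotes its value at $\chi=\zeta$. By naturality, \eqref{blow} holds equivariantly.

\begin{pro}\label{quot}
Let $f:V\to Y$ be a $\Ga$-family over a base $Y$.
\begin{enumerate}
\item[(i)] If $Y$ is smooth and $\Ga=\mu_m$ with $m=2^a3^b$, then $mC_y^\Ga(f)_1$ lies in the image of $mC_y$.
\item[(ii)] In context (p), for any $\Ga$, there is a family $f':V'\to Y$ with $Rf'_*\m O_{V'}\cong(Rf_*\m O_V)_1$.
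\end{enumerate}
\end{pro}

\begin{proof}
(i) We use induction on $m$. Let $C\subset\Ga$ be $\mu_2$ or $\mu_3$. Its fixed locus is $\Ga$-invariant and smooth over $Y$. Blow up the part of it that has codimension at least two. For $C=\mu_2$ the new fixed locus has codimension at most one.

For $C=\mu_3$, let $N_1\oplus N_2$ be the weight decomposition of the normal bundle of the center. The fixed locus in the exceptional divisor is $\bP(N_1)\sqcup\bP(N_2)$. The normal weights along $\bP(N_1)$ are $1$ and $2-1$. Those along $\bP(N_2)$ are $2$ and $1-2$. In both cases $C$ acts by a scalar, so after a second blow-up the fixed locus has codimension at most one.

Let $\widetilde V$ be the resulting family. In linearizing coordinates at a fixed point, $C$ scales at most one coordinate. Hence $\widetilde V/C$ is a $\Ga/C$-family, and its relative forms are the $C$-invariant relative forms on $\widetilde V$. The centers of the blow-ups are $\Ga/C$-families as well. By \eqref{blow}, the $C$-invariant part of $mC_y^\Ga(f)$ is a $\bZ[y]$-linear combination of classes of $\Ga/C$-families. The induction hypothesis applies to these.

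(ii) We use the following theorem of Bergh \cite[Theorem 1.2]{Bergh}. Let $\m X$ be an algebraic stack, smooth and of finite presentation over a quasi-compact scheme $Y$, with finite inertia and diagonalizable stabilizers. Then there is a sequence $\m X'\to\dots\to\m X$ of blow-ups in centers smooth over $Y$, and of root constructions along divisors smooth over $Y$, such that the coarse space of $\m X'$ is smooth over $Y$.

Apply it to $\m X=[V/\Ga]$, and let $V'$ be the coarse space of $\m X'$. Each step $\pi$ satisfies $R\pi_*\m O=\m O$, and so does $\m X'\to V'$, by tameness. This gives the formula for $Rf'_*\m O_{V'}$. A root construction does not change the coarse space. A blow-up induces a projective morphism of coarse spaces, since a power of the exceptional line bundle descends. So $V'$ is projective over $V/\Ga$, and hence over $Y$.
\end{proof}

To pass from the invariant part to the other characters, we multiply by constant families.

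\begin{ex}\label{fermat}
For $m\geq3$ let $X^r_m\subset\bP^{r+1}$ be the Fermat hypersurface of degree $m$. It is a $\mu_m$-cover of $\bP^r$, and the direct image of its structure sheaf is $\bigoplus_{j=0}^{m-1}\chi^j\m O(-j)$. For $r=m-2$ this gives
\begin{equation}\label{CY}
R\Ga(X_m^{m-2},\m O)=1\oplus\chi^{-1}[-(m-2)] .
\end{equation}
For $r=1$ and $\zeta\ne1$ we have $\sum_j(1-j)\zeta^j=m/(1-\zeta)$. Serre duality then yields
\begin{equation}\label{curve}
mC_y^{\mu_m}(X^1_m)(\zeta)=m\,\frac{1+y\zeta}{1-\zeta}.
\end{equation}
\end{ex}

\section{Families of abelian varieties and of complex tori}

In context (p) put $q=p$, and let $\psi$ be the Frobenius pullback of vector bundles. In context (an) put $q=-1$, and let $\psi$ be the dual. In both cases $\psi$ multiplies Chern roots and $\mu_m$-weights by $q$. Let $\Ga=\mu_m$ with $m\geq2$, let $\Phi_m$ be the cyclotomic polynomial, and put
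$$U=\bigoplus_{j\in(\bZ/m)^\times}\chi^j,\qquad W=U^{\oplus n}.$$
We also write $W$ for the corresponding trivial bundle on a base $Y$.

\begin{pro}\label{ab}
In the contexts (p) and (an), each $\Ga$-invariant subbundle $S\subset W$ gives a $\Ga$-family $f_S:V\to Y$ of abelian varieties, respectively of complex tori, with a zero section. The bundles $H=R^1f_{S*}\m O_V$ and $\Om=f_{S*}\Om^1_{f_S}$ have the following properties.
\begin{enumerate}
\item[(i)] There is an equivariant exact sequence $0\to W/S\to H\to\psi S\to0$.
\item[(ii)] $[\Om]=[W]+[S]-[\psi S]$ in $K^0(Y)\otimes R(\Ga)$.
\item[(iii)] In context (p), $(W/S)[-1]$ is a direct summand of $Rf_{S*}\m O_V$.
\end{enumerate}
\end{pro}

\begin{proof}
\underline{Context (p)}. Let $E$ be a supersingular elliptic curve over $\bF_p$. Let $M$ be the quotient of the group ring $\bZ[\mu_m(k^{sep})]$ by $\Phi_m(g)$, where $g$ is any generator. It is a Galois module. Hence $A=(E\otimes M)^n$ is an abelian variety over $k$ with an action of $\Ga$, and it becomes a power of $E$ over $k^{sep}$. The Lie algebras of $A$ and of $A^\vee$ are isomorphic to $W\cong W^\vee$.

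For a vector bundle $T$, let $G(T)$ be the Frobenius kernel of the vector group with Lie algebra $T$. Its co-Lie complex is
\begin{equation}\label{coLie}
\bigl[\psi T^\vee\xrightarrow{\ 0\ }T^\vee\bigr],
\end{equation}
and its Cartier dual is $G(T^\vee)$. Since $E$ is supersingular, the $p$-th power map on $\op{Lie}A$ is zero. So the Frobenius kernel of $A$ is $G(W)$, and $G(S)$ is a finite flat invariant subgroup of $A_Y$. We define
$$B=A_Y/G(S),\qquad V=B^\vee .$$
The dual isogeny $V\to A_Y^\vee$ is finite, so $V$ is projective over $Y$.

The co-Lie complex of the kernel of an isogeny is the induced map on invariant one-forms. Apply this to $A_Y\to B$. By \eqref{coLie}, the map $W\to\op{Lie}B$ has kernel $S$ and cokernel $\psi S$. As $H=\op{Lie}B$, we get (i). Applying it to $V\to A^\vee_Y$, whose kernel is $G(S^\vee)$, we get (ii).

For (iii), let $e_A$ and $e_B$ be the zero sections. The relative Fourier--Mukai equivalence \cite[\S1]{Muk} sends $e_{B*}\m O_Y$ to $\m O_V$. Comparing their endomorphism complexes over $Y$, we find
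$$Rf_{S*}\m O_V\cong(Le_B^*e_{B*}\m O_Y)^\vee\cong(Le_A^*\m O_{G(S)})^\vee .$$
The second isomorphism holds because $A_Y\to B$ is flat with kernel $G(S)$. Choose local parameters of $A$ at the origin that restrict to linear coordinates on $G(W)$. Then $Le_A^*\m O_{G(S)}$ is the Koszul complex
$$\Lambda^\bullet W^\vee\otimes\op{Sym}(S^\vee)/(s^p:s\in S^\vee).$$
It is graded, with $W^\vee$ and $S^\vee$ of degree one. Its part of degree one is $[W^\vee\to S^\vee]\simeq(W/S)^\vee[1]$. Dualizing gives (iii).

\underline{Context (an)}. Take a $\Ga$-lattice $\Lambda=\bZ[e^{2\pi i/m}]^{2n}$ and an invariant decomposition $\Lambda_\bC=W\oplus\overline W$. An invariant hermitian metric identifies $\overline W$ with $W^\vee$. Consider the holomorphic subbundle
$$\Om=S\oplus(W/S)^\vee\subset W\oplus W^\vee .$$
Pointwise, $\Om=S\oplus\overline{S^\perp}$ and $\overline\Om=S^\perp\oplus\overline S$, so that $\Om\oplus\overline\Om=\Lambda_\bC$. Hence $V=\Om^\vee/\Lambda^\vee$ is a holomorphic $\Ga$-family of compact tori. It has $H=\Lambda_\bC/\Om=W/S\oplus S^\vee$, and (i) and (ii) follow.
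\end{proof}

For these families $R^jf_{S*}\Om^i_{f_S}=\Lambda^i\Om\otimes\Lambda^jH$. So the class $\xi_S=mC_y^\Ga(f_S)$ equals $\la_y(\Om)\la_{-1}(H)$. At a primitive $m$-th root of unity $\zeta$ we have $\la_y(U)(\zeta)=\Phi_m(-y)$. Properties (i) and (ii) therefore give
\begin{equation}\label{key}
\bigl(\xi_S\,\la_{-1}(S)\,\la_y(\psi S)\bigr)(\zeta)=\bigl(\Phi_m(1)\Phi_m(-y)\bigr)^n\,\bigl(\la_y(S)\,\la_{-1}(\psi S)\bigr)(\zeta).
\end{equation}
We shall often take $Y=\bP^{n-1}$ and $S=\chi\,\m O(-1)\subset W_\chi$.

\section{Realization of coherent sheaves and of $K$-classes}

We first reduce complexes to vector bundles, by a syzygy construction in the spirit of Horrocks \cite{Hor}.

\begin{lem}\label{syz}
Let $P=[P^0\to\dots\to P^r]$ be a complex of vector bundles on $Y$, with $r\geq1$, and let $\pi:Y\times\bP^r\to Y$ be the projection. There is a vector bundle $\m E$ on $Y\times\bP^r$ with $R\pi_*\m E\cong P$.
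\end{lem}

\begin{proof}
Let $K$ be the exact Koszul complex on $\bP^r$, in which $K^0=\m O$ and $K^{-j}$ is a sum of copies of $\m O(-j)$. The total complex $C=P\boxtimes K$ is a bounded exact complex of vector bundles. So $\m E=\ker(C^0\to C^1)$ is a vector bundle, and $C^{\geq0}$ is a resolution of it. This resolution contains $\pi^*P$ as a subcomplex. The terms of the quotient are sums of bundles $P^i\boxtimes\m O(-j)$ with $1\leq j\leq i\leq r$, and $R\pi_*$ vanishes on these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(i)]
Fix $m>p$ prime to $p$, so that $\chi^p\ne\chi$. Call a coherent sheaf $\m F$ on a base a \emph{top sheaf} if there are a power $\Ga$ of $\mu_m$, a $\Ga$-family $f$ with geometrically connected fibers, a character $\rho$ and an integer $d\geq0$ such that
$$(R^df_*\m O)_\rho\cong\m F,\qquad (R^jf_*\m O)_\rho=0\quad\text{for }j>d .$$
By base change and the K\"unneth formula, pullbacks and tensor products of top sheaves are top sheaves. For a tensor product we use the product of the two groups. If $\m E$ is a top sheaf on $Y\times\bP^1$, then $R^1\pi_*\m E$ is a top sheaf on $Y$, by the Leray spectral sequence.

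Let $f_S$ have relative dimension $g$. Its last two direct images are $\Lambda^gH=\det H$ and $\Lambda^{g-1}H=H^\vee\otimes\det H$. Hence
\begin{equation}\label{top}
\det H\quad\text{and}\quad(H_\eta)^\vee\otimes\det H\quad\text{are top sheaves, for every character }\eta\neq1 .
\end{equation}

On $\bP^{n-1}$ take $S=\chi\,\m O(-1)\oplus W_{\chi^p}$. Proposition \ref{ab}(i) gives $H_{\chi^p}=\m O(-p)$ and $\det H=\m O(1-p)$. By \eqref{top}, both $\m O(1-p)$ and $\m O(1)$ are top sheaves, and so is $\m O(-1)=\m O(1-p)\otimes\m O(1)^{\otimes(p-2)}$. Every line bundle on a base is a quotient of two very ample ones. So all line bundles are top sheaves.

Let $\m Q$ be a vector bundle generated by $n$ sections, and take $S=\chi\ker(\m O^n\to\m Q)$. Then $H_\chi=\m Q$, so $\m Q^\vee\otimes\det H$ is a top sheaf. Twisting by line bundles, we see that all vector bundles are top sheaves. A coherent sheaf is the cokernel of a map of vector bundles. By Lemma \ref{syz} with $r=1$, every coherent sheaf $\m F$ is therefore a top sheaf.

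Choose $(\Ga,f,\rho,d)$ for $\m F$. Let $D$ be a multiple of $m$, prime to $p$, such that $D-2$ exceeds the relative dimension of $f$. Let $\Ga$ act on $X=X_D^{D-2}$ through $\rho:\Ga\to\mu_m\subset\mu_D$. Apply Proposition \ref{quot}(ii) to the product of $f$ with $X$. By \eqref{CY} we obtain a family $f'$ with
$$Rf'_*\m O\cong(Rf_*\m O)_1\oplus(Rf_*\m O)_\rho[-(D-2)] .$$
Hence $R^{d+D-2}f'_*\m O\cong\m F$. By base change, the geometric fibers of $f'$ have $h^0(\m O)=1$, so they are connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
Consider the perfect complexes that are, up to shift, summands of $Rf_*\m O$ for a family $f$ with geometrically connected fibers. This class is stable under pullback, under tensor product, and under push-forward along $Y\times\bP^r\to Y$. By Proposition \ref{ab}(iii) it contains all globally generated vector bundles.

Take $S=\chi\,\m O(-1)$ on $\bP^{n-1}$. The zero section splits off $\m O$ from $Rf_{S*}\m O$. By relative duality, a shift of $\det\Om^{-1}=\m O(1-p)$ is then a summand as well. Hence our class contains arbitrarily negative powers of a very ample line bundle, and so it contains all vector bundles. A perfect complex on a quasi-projective variety is a bounded complex of vector bundles, so Lemma \ref{syz} completes the proof.
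\end{proof}

\begin{proof}[Proof of Theorems \ref{A}(iii) and \ref{B}(iii)]
Let $\m K(Y)\subset K^0(Y)$ be the set of the classes $[Rf_*\m O_V]$. It is closed under sums and products. It contains $-1$, the class of a constant curve of genus two. So it is a subring, equal to the image of $mC_0$.

In context (an) let $m=6$. In context (p) let $m$ be a product of two distinct primes different from $p$, with $\varphi(m)\geq p$. As $m$ is not a prime power, $\Phi_m(1)=1$, and $1-\zeta$ is a unit of $\bZ[\zeta]$ for $\zeta=e^{2\pi i/m}$.

Let $Y=\bP^{n-1}$, $L=[\m O(-1)]$, $S=\chi\,\m O(-1)$ and $\xi=mC_0^\Ga(f_S)$. Apply Proposition \ref{quot} to the products of $f_S$ with powers of $X_m^{m-2}$. By \eqref{CY},
$$\bigl((1+(-1)^m\chi^{-1})^j\,\xi\bigr)_1\in\m K(Y)\qquad\text{for all }j\geq0 .$$
It follows that every coefficient of $\xi$ lies in $\m K(Y)$. Hence
$$\xi(\zeta)\in\m K(Y)\otimes\bZ[\zeta]=\bigoplus_{0\leq j<\varphi(m)}\m K(Y)\,\zeta^j .$$
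On the other hand $1-\zeta L$ is invertible, because $1-L$ is nilpotent. So \eqref{key} at $y=0$ gives
$$\xi(\zeta)=\frac{1-\zeta^qL^q}{1-\zeta L}=
\begin{cases}1+\zeta L+\dots+\zeta^{p-1}L^{p-1}&\text{in context (p)},\\ -\zeta^{-1}L^{-1}&\text{in context (an)}.\end{cases}$$
Comparing coefficients, we find that $L$, respectively $L^{-1}$, lies in $\m K(\bP^{n-1})$. Either one generates the ring $K^0(\bP^{n-1})$.

By pullback and multiplication, $\m K(Y)$ contains all line bundles on any base $Y$. Every vector bundle is the direct image of $\m O(1)$ on a projective bundle. So \eqref{comp} gives $\m K(Y)=K^0(Y)$.
\end{proof}

\begin{cor}
In context (p), $mC_0:\bK_0(\m V/X\xrightarrow{g}Y)\to\bK_{alg}(X\xrightarrow{g}Y)$ is surjective for every smooth morphism $g$.
\end{cor}

\begin{proof}
We have $\bK_{alg}(g)=K^0(X)\bullet\m O_g$, and $mC_0$ preserves products and orientations.
\end{proof}

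\section{The range of the characteristic class transformations}

For a smooth base $Y$, let $\m I(Y)$ be the complex span of the classes $\ga_{c\ell}(f)$. These spans are subalgebras, stable under pullback. Let $t$ be the hyperplane class of $\bP^N$.

\begin{lem}\label{gen}
Suppose that there is an $r\geq1$ such that, for all $N$, the algebra $\m I(\bP^N)$ contains an element $t^r+O(t^{r+1})$. Then $\m I(Y)$ contains all Chern classes of vector bundles, for every smooth base $Y$.
\end{lem}

\begin{proof}
Pull such an element back along the Segre embedding of $\bP^N\times\bP^{r-1}$, and push it forward to $\bP^N$ using \eqref{comp}. The result is $rt+O(t^2)$, which generates the algebra $\bC[t]/(t^{N+1})$. So $t\in\m I(\bP^N)$. Hence $\m I(Y)$ contains the first Chern classes of all line bundles, for every $Y$.

Let $g:Y'\to Y$ be the complete flag bundle of a vector bundle $\m E$. As $T_g$ is filtered by line bundles, $c\ell(T_g)^{-1}$ is a polynomial in first Chern classes. By \eqref{comp}, $\m I(Y)$ therefore contains $g_*$ of every polynomial in first Chern classes. These push-forwards include the Segre classes of $\m E$.
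\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Clearly (ii) implies (iii).

\underline{(iii) $\Rightarrow$ (i)}. Let $c\ell$ be exceptional, and let $f:V\to\bP^1$ have relative dimension $d$. If $a=b$, then $\ga_{c\ell}(f)=a^df_*c_d(T_f)$ has codimension zero. If $a=-b$ in context (an), the degree of $\ga_{c\ell}(f)$ is a multiple of the signature of $V$. This vanishes by the theorem of Chern--Hirzebruch--Serre \cite{CHS}. In context (0) we may assume $k=\bC$. A polarizable variation of Hodge structure on $\bP^1$ is constant \cite{Gri}, so $ch_1(mC_y(f))=0$. By \eqref{RR} and rescaling, the claim follows for every $Q_{a,b}$.

\underline{(i) $\Rightarrow$ (ii)}. Chern classes generate $CH^*(Y)\otimes\bC$, so it is enough to verify the hypothesis of Lemma \ref{gen}. Put $h(x)=Q(x)/x$. The bundle of lines in a sum of line bundles with first Chern classes $x_0,\dots,x_s$ has the class
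$$F_s=\sum_i\prod_{j\neq i}h(x_j-x_i)\in\bC[[x_0,\dots,x_s]] .$$
If $F_1$ or $F_2$ is not constant, substitute $x_j=n_jt$ for suitable integers $n_j$ and subtract the constant term. This gives the hypothesis of the lemma.

Suppose now that both are constant. From $F_1$ we get $h=c+w$, with $c$ constant and $w$ odd. From $F_2$ we get
$$w(u)w(v)-\bigl(w(u)+w(v)\bigr)w(u+v)=-\beta^2$$
for a constant $\beta$. Letting $v\to0$ gives $w'+w^2=\beta^2$. Since $w=1/x+\cdots$, this forces $w=\beta\coth\beta x$, read as $1/x$ for $\beta=0$. Thus $Q=Q_{c+\beta,c-\beta}$. This finishes the proof in context (0).

In the other two contexts, rescaling reduces us to $Q=Q_y$ for a complex number $y$. Here $y\neq-1$ in context (p), and $y\neq\pm1$ in context (an). By \eqref{RR}, it suffices to find a linear combination of classes $ch(mC_y(f))$ on $\bP^N$ in which the coefficient of $t$ is non-zero. Put
$$R(x)=\frac{1+yx}{1-x},\qquad \delta(x)=\frac{xR'(x)}{R(x)}=\frac{(1+y)x}{(1+yx)(1-x)} .$$
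The rational function $\delta(x)-q\,\delta(x^q)$ is not identically zero. Indeed, for $q=p$ its expansion at $0$ begins with $(1+y)x$, and for $q=-1$ it equals
$$-\frac{(1-y^2)x}{(1+yx)(x+y)} .$$
Let $m$ be a large power of $2$, or of $3$ if $p=2$. Then $\Phi_m(-y)\ne0$, and $\zeta=e^{2\pi i/m}$ is neither a zero nor a pole of this function. For $S=\chi\,\m O(-1)$ on $\bP^N$, formula \eqref{key} gives
$$ch\,\xi_S(\zeta)=\bigl(\Phi_m(1)\Phi_m(-y)\bigr)^{N+1}\,\frac{R(\zeta e^{-t})}{R(\zeta^qe^{-qt})} .$$
Its coefficient of $t$ is a non-zero multiple of $\delta(\zeta)-q\,\delta(\zeta^q)$, so it is non-zero.

It remains to see that $\xi_S(\zeta)$ lies in the span of the classes $mC_y(f)$. Let $X$ be a smooth projective $\Ga$-variety and $x=mC_y^\Ga(X)$. By Proposition \ref{quot}(i), that span contains
$$(x\,\xi_S)_1=\frac1m\sum_{\eta^m=1}x(\eta)\,\xi_S(\eta).$$
The functions $\eta\mapsto x(\eta)$ span a unital algebra. It separates the points $\eta\neq1$ from each other by \eqref{curve}, since $y\neq-1$. Taking $X=\Ga$ separates them from $1$. So this algebra contains all functions, and in particular the indicator function of $\zeta$.
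\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $I(Y)$ be the rational span of the classes $ch(mC_y(f))$. It is a $\bQ[y]$-algebra. Put $\epsilon_r=1$ for odd $r$ and $\epsilon_r=2$ for even $r$. By \eqref{RR} we have to show that $I(Y)$ equals
$$J(Y)=\bQ[y]\oplus\bigoplus_{r\geq1}(1+y)^{\epsilon_r}CH^r(Y)\otimes\bQ[y].$$

\underline{The inclusion $I(Y)\subset J(Y)$}. Let $f$ have relative dimension $d$. Put $z=-y$, and write $P_r(z)=ch_r(mC_y(f))$. Riemann--Roch gives $ch(mC_{-1}(f))=f_*c_d(T_f)$, so that $P_r(1)=0$ for $r\geq1$. Relative duality gives $z^dP_r(1/z)=(-1)^rP_r(z)$. For even $r\geq2$, differentiating this identity at $z=1$ shows that $P_r'(1)=0$.

We prove equality after localizing at each maximal ideal $\mathfrak m$ of $\bQ[y]$. Note first that the subbundles of trivial bundles generate the group $K^0(Y)$. Indeed, let $\m E$ be a vector bundle and $L$ an ample line bundle. Then $\m E\otimes L^{-j}$ is such a subbundle for all large $j$, and $[\m E]$ is an integral combination of these classes because $1-[L^{-1}]$ is nilpotent.

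\underline{The case $\mathfrak m\neq(1+y)$}. Let $G$ be a Grassmannian and $y_0$ a complex zero of $\mathfrak m$. By Theorem \ref{C} and \eqref{RR}, the values of $I(G)$ at $y_0$ span $CH^*(G)\otimes\bC$. Nakayama's lemma gives $I(G)_{\mathfrak m}=CH^*(G)\otimes\bQ[y]_{\mathfrak m}$. By the remark above, $CH^*(Y)\otimes\bQ$ is spanned by pullbacks from Grassmannians. So $I(Y)_{\mathfrak m}=J(Y)_{\mathfrak m}$.

\underline{The case $\mathfrak m=(1+y)$}. Choose $\ell\in\{2,3\}$ different from $p$, and put $\Ga=\mu_\ell$ and $\Phi=\Phi_\ell$. Given a subbundle $S_0\subset\m O_Y^n$ with Chern roots $t_j$, take $S=U\otimes S_0$. Then $\psi S=U\otimes\psi S_0$. For each $\ell$-th root of unity $\zeta\neq1$, formula \eqref{key} gives the same value
$$ch\,\xi_S(\zeta)=\bigl(\ell\,\Phi(z)\bigr)^n\prod_j\frac{\Phi(ze^{t_j})\,\Phi(e^{pt_j})}{\Phi(e^{t_j})\,\Phi(ze^{pt_j})} .$$
This value lies in $I(Y)$, by Proposition \ref{quot}(i) and the identity
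$$(\ell-1)\,\xi_S(\zeta)=\ell\,(\xi_S)_1-mC_y(f_S).$$
As $\Phi(z)$ is a unit at $\mathfrak m$, the product over $j$ lies in $I(Y)_{\mathfrak m}$. It is unipotent, so its logarithm lies there too. The logarithm is
$$\sum_{r\geq1}(1-p^r)\,\kappa_r\,ch_r(S_0),\qquad \kappa_r=\frac{\partial^r}{\partial t^r}\Big|_{t=0}\log\frac{\Phi(ze^t)}{\Phi(e^t)}\in\bQ[y]_{\mathfrak m}.$$
This expression is additive in $S_0$. So it stays in $I(Y)_{\mathfrak m}$ when $S_0$ is replaced by any element of $K^0(Y)\otimes\bQ$. Choosing elements whose Chern character is homogeneous of degree $r$, we get
$$\kappa_r\,CH^r(Y)\subset I(Y)_{\mathfrak m}.$$

It remains to compute the order of $\kappa_r$ at $z=1$. Put $z=e^s$ and
$$\phi(t)=\log\Phi(e^t)=\log\frac{e^{\ell t}-1}{e^t-1}.$$
Then $\kappa_r=\phi^{(r)}(s)-\phi^{(r)}(0)$. For $j\geq2$ we have $\phi^{(j)}(0)=(\ell^j-1)B_j/j$, and the Bernoulli number $B_j$ is non-zero exactly when $j$ is even. So $\kappa_r$ vanishes to order exactly $\epsilon_r$. Hence $I(Y)_{\mathfrak m}=J(Y)_{\mathfrak m}$.
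\end{proof}

\begin{thebibliography}{99}

\bibitem{Ann} T. Annala, \emph{Bivariant derived algebraic cobordism}, J. Algebraic Geom. 30 (2021); arXiv:1807.04989.

\bibitem{ABM} B. Antieau, B. Bhatt and A. Mathew, \emph{Counterexamples to Hochschild--Kostant--Rosenberg in characteristic $p$}, Forum Math. Sigma 9 (2021).

\bibitem{BFM} P. Baum, W. Fulton and R. MacPherson, \emph{Riemann--Roch for singular varieties}, Publ. Math. IHES 45 (1975).

\bibitem{Bergh} D. Bergh, \emph{Functorial destackification of tame stacks with abelian stabilisers}, Compos. Math. 153 (2017).

\bibitem{Bla} A. Blanchard, \emph{Sur les vari\'et\'es analytiques complexes}, Ann. Sci. \'Ecole Norm. Sup. 73 (1956).

\bibitem{BH} A. Borel and F. Hirzebruch, \emph{Characteristic classes and homogeneous spaces II}, Amer. J. Math. 81 (1959).

\bibitem{BSY} J.-P. Brasselet, J. Sch\"urmann and S. Yokura, \emph{Hirzebruch classes and motivic Chern classes for singular spaces}, J. Topol. Anal. 2 (2010).

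\bibitem{CS} S. Cappell and J. Shaneson, \emph{Stratifiable maps and topological invariants}, J. Amer. Math. Soc. 4 (1991).

\bibitem{CHS} S. S. Chern, F. Hirzebruch and J.-P. Serre, \emph{On the index of a fibered manifold}, Proc. Amer. Math. Soc. 8 (1957).

\bibitem{Del} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IHES 35 (1968).

\bibitem{DP} R. van Dobben de Bruyn and M. Paulsen, \emph{The construction problem for Hodge numbers modulo an integer in positive characteristic}, Forum Math. Sigma 8 (2020).

\bibitem{FM} W. Fulton and R. MacPherson, \emph{Categorical framework for the study of singular spaces}, Mem. Amer. Math. Soc. 243 (1981).

\bibitem{GM} M. Goresky and R. MacPherson, \emph{Intersection homology theory}, Topology 19 (1980).

\bibitem{Gri} P. Griffiths, \emph{Periods of integrals on algebraic manifolds III}, Publ. Math. IHES 38 (1970).

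\bibitem{Gros} M. Gros, \emph{Classes de Chern et classes de cycles en cohomologie de Hodge--Witt logarithmique}, M\'em. Soc. Math. France 21 (1985).

\bibitem{Hor} G. Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. 14 (1964).

\bibitem{KV} J. Koll\'ar and C. Voisin, \emph{Flat pushforwards of Chern classes and the smoothability of cycles below the middle dimension}, Ann. of Math. 200 (2024); arXiv:2311.04714.

\bibitem{Levy} R. Levy, \emph{Riemann--Roch theorem for higher bivariant $K$-functors}, Ann. Inst. Fourier 58 (2008).

\bibitem{Mac} R. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. 100 (1974).

\bibitem{MB} L. Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\bP^1$}, Ast\'erisque 86 (1981).

\bibitem{Muk} S. Mukai, \emph{Fourier functor and its application to the moduli of bundles on an abelian variety}, Adv. Stud. Pure Math. 10 (1987).

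\bibitem{Mus} O. Musin, \emph{On rigid Hirzebruch genera}, Mosc. Math. J. 11 (2011).

\bibitem{Pan} I. Panin, \emph{Riemann--Roch theorems for oriented cohomology}, in: Axiomatic, Enriched and Motivic Homotopy Theory, Kluwer (2004).

\bibitem{RS} D. R\"ossler and S. Schr\"oer, \emph{Moret-Bailly families and non-liftable schemes}, Algebr. Geom. 9 (2022).

\bibitem{Sch} S. Schreieder, \emph{On the construction problem for Hodge numbers}, Geom. Topol. 19 (2015).

\bibitem{SY} J. Sch\"urmann and S. Yokura, \emph{Motivic bivariant characteristic classes}, Adv. Math. 250 (2014).

\bibitem{Yok} S. Yokura, \emph{Oriented bivariant theories, I}, Internat. J. Math. 20 (2009).

\end{thebibliography}

\end{document}
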